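\documentclass[12pt]{iopart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newenvironment{pf}{\par\noindent\textit{Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title[Hamiltonian closures on the whole realizable domain]{Hamiltonian closures for fluid models with any number of moments on the whole realizable domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hamiltonian closures of the one-dimensional Vlasov-Amp\`ere equations with $N\geq4$ moments that are defined for all realizable values of the moments. Such closures exist only for even $N$, and they are not strongly hyperbolic at any state. All those with real characteristic velocities are determined. They are given by one variational formula, whose parameters are an ordered partition of $N$ into even parts and a list of nonnegative constants. Exactly $2^{N/2-1}$ closures are free of dimensional parameters, and only the multi-delta closure has a realizable flux. No Hamiltonian closure with an open set of linearly stable homogeneous equilibria extends to all realizable states. The Poisson brackets and Casimir invariants of the models are given explicitly.
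\end{abstract}

\maketitle

\section{Introduction}

Consider collisionless electrons of mass $1$ and charge $-1$, moving along a periodic coordinate $x$ through a fixed uniform background of ions. Their distribution function $f(x,v,t)$ and the electric field $E(x,t)$ obey the Vlasov-Amp\`ere equations
\[
\partial_tf=-v\partial_xf+\widetilde E\partial_vf,\qquad \partial_tE=4\pi\widetilde{P_1}.
\]
Here a tilde removes the spatial mean, and $P_s=\int v^sf\,\dd v$ are the fluid moments. These satisfy
\begin{equation}
\label{chain}
\partial_tP_s=-\partial_xP_{s+1}-sP_{s-1}\widetilde E,\qquad s\geq0 .
\end{equation}
A fluid model with $N+1$ fields keeps $P_0,\dots,P_{N-1}$ and $E$, and prescribes the higher moments as functions of $P_0,\dots,P_{N-1}$. The kinetic system has a noncanonical Hamiltonian structure \cite{Morrison82}, which passes to the moments \cite{KM78,Gibbons81}. A closure is called Hamiltonian if the truncated bracket still satisfies the Jacobi identity.

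Hamiltonian closures with three moments depend on an arbitrary function \cite{Perin14}. With four moments, Perin, Chandre, Morrison and Tassi \cite{Perin15} reduced the Jacobi identity to two nonlinear partial differential equations. They solved these under the assumption that the closure contains no dimensional parameter, and found exactly two models, one of which is the bi-delta closure. Further examples have since been obtained from water-bags \cite{Perin15b}, by direct solution of the four-moment equations \cite{CS22}, and from derivatives of a Dirac mass \cite{Burby23}. Oufar and Chandre \cite{OC26} showed that the known closures are all polynomial in suitable normal variables. Water-bags and their degenerations also occur as Hamiltonian reductions of the Benney chain \cite{Pavlov06,FS08}.

These constructions are parametric, and give an equation of state only where the parametrization can be inverted. This is a real restriction. The closure of Chandre and Shadwick \cite{CS22} has stable equilibria, but it becomes singular at a finite value of the reduced pressure. The bi-delta closure is defined at every positive pressure, but its symmetric equilibria are unstable \cite{CS22}. More generally, multi-delta closures are only weakly hyperbolic \cite{CKM12,HLY20}, although strictly hyperbolic closures defined for all realizable moments exist if no Hamiltonian structure is required \cite{FL22,ZCHY24}. To our knowledge, it has not been determined which Hamiltonian closures can be evaluated on every distribution function.

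We address this question for every $N\geq4$, with no ansatz on $f$, no scaling hypothesis and no nondegeneracy assumption on the bracket. We call a closure \emph{global} if it is of class $C^2$ on the whole set of realizable moments. We prove that the characteristic polynomial of a global Hamiltonian closure is nonnegative on the real line (Theorem~\ref{thm1}). Hence $N$ is even, and the model is nowhere strongly hyperbolic. We then find all the global Hamiltonian closures with real characteristic velocities (Theorem~\ref{thm2}). They are Gaussian quadratures with multiple nodes, superposed on water-bags of nonpositive height. Dimensional analysis selects exactly $2^{N/2-1}$ of them, which extends the classification of Ref.~\cite{Perin15} to any number of moments. For $N=4$, the two models of that reference are joined by a one-parameter family. We also show that global definition is incompatible with an open set of stable equilibria, so that a singularity such as the one found in Ref.~\cite{CS22} cannot be avoided. Global closures with non-real characteristic velocities exist as well. They are covered by Theorem~\ref{thm1} and Corollaries~\ref{cor1}--\ref{cor3}, but we do not enumerate them.

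The local parametrizations that appear below are of the kind found in Refs.~\cite{Pavlov06,FS08,OC26}; the contribution of this work is the global classification. In Sec.~\ref{method} we derive the constraints imposed by the Jacobi identity and combine them with the convexity of the realizable set. In Sec.~\ref{models} we construct the models, give their Casimir invariants, study their properties and compare them with those of Ref.~\cite{Perin15}. The longer proofs are in the appendices.

\section{Method}
\label{method}

\subsection{Realizable moments}

Throughout, $N\geq4$. For a polynomial $\varphi=\sum\varphi_sv^s$ we write
\[
P(\varphi)=\sum\varphi_sP_s,\qquad h(\varphi)=P(\varphi'),\qquad \dd P(\varphi)=\sum\varphi_s\,\dd P_s .
\]
The coefficients $\varphi_s$ may depend on the state, and they are not differentiated in $\dd P(\varphi)$.

A state $P=(P_0,\dots,P_{N-1})$ is \emph{realizable} if $P(\varphi)>0$ for every nonzero polynomial $\varphi$ of degree less than $N$ that is nonnegative on $\RR$. Equivalently, the Hankel matrix $(P_{i+j})$, $0\leq i,j\leq(N-1)/2$, is positive definite. The realizable states form an open convex cone $\Omega\subset\RR^N$, the interior of the classical moment cone \cite{KS66}. It contains the moments of every nonzero distribution function $f\geq0$, and it is stable under the addition of such moments. Its closure contains the moments of every Dirac mass.

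We use the following standard separation property.

\begin{lemma}
\label{lemsep}
Let $U$ be a linear space of real polynomials of degree less than $N$, and let $B$ be a linear form on $U$. If no $P\in\Omega$ agrees with $B$ on $U$, then $U$ contains a nonzero polynomial $\varphi$ with $\varphi\geq0$ on $\RR$ and $B(\varphi)\leq0$.
\end{lemma}

\begin{pf}
The restrictions to $U$ of the elements of $\Omega$ form an open convex set that does not contain $B$. Hence some $\varphi\in U$ satisfies $P(\varphi)>B(\varphi)$ for all $P\in\Omega$. Since $\Omega$ is a cone, $B(\varphi)\leq0$ and $P(\varphi)\geq0$ on $\Omega$. Letting $P$ tend to a Dirac mass gives $\varphi\geq0$.
\end{pf}

\subsection{The Hamiltonian constraints}

The Hamiltonian is $\mathcal H=\frac12\int(P_2+E^2/4\pi)\,\dd x$. For functionals of $P_0,\dots,P_{N-1}$ and $E$, the moment bracket of Ref.~\cite{Perin15} can be written as
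\begin{equation}
\label{bracket}
\{F,G\}=\int P([a_F,a_G])\,\dd x,\qquad a_F=\sum_{s<N}F_sv^s+4\pi\,\partial_x^{-1}\widetilde{F_E},
\end{equation}
where $[a,b]=\partial_xa\,\partial_vb-\partial_va\,\partial_xb$. The functions $F_s$ and $F_E$ are the functional derivatives with respect to $P_s$ and $E$, and $\partial_x^{-1}$ is the primitive with zero mean.

This bracket involves the moments up to $P_{2N-3}$. A \emph{global closure} is a choice of $C^2$ functions $P_N,\dots,P_{2N-3}$ on $\Omega$. It is \emph{Hamiltonian} if Bracket~(\ref{bracket}) satisfies the Jacobi identity for fields with values in $\Omega$.

The flux Jacobian $L=(\partial P_{s+1}/\partial P_j)_{0\leq s,j<N}$ of Eq.~(\ref{chain}) is the companion matrix of
\begin{equation}
\label{defQ}
Q(v)=v^N-\sum_{j<N}\frac{\partial P_N}{\partial P_j}\,v^j .
\end{equation}
The roots of $Q$ are the characteristic velocities. The model is strongly hyperbolic at a state, meaning that $L$ is diagonalizable over $\RR$, exactly when these roots are real and simple. The following form of the Jacobi identity is established in \ref{appJacobi}.

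\begin{proposition}
\label{prop}
A global closure is Hamiltonian if and only if it extends to a sequence $(P_s)_{s\geq0}$ of $C^2$ functions on $\Omega$ such that
\begin{equation}
\label{constraints}
h(Q\varphi)=0,\qquad \dd P(Q\varphi)=0\qquad\mbox{for all polynomials }\varphi ,
\end{equation}
where $Q$ is a monic polynomial of degree $N$ that depends on the state.
\end{proposition}

The relation $\dd P(Q)=0$ identifies this polynomial with (\ref{defQ}). The relations $h(v^kQ)=0$ then give $P_{N+1},P_{N+2},\dots$ recursively, so a Hamiltonian closure is determined by $P_N$.

\subsection{Nodes and their continuation}

Fix a global Hamiltonian closure. At a given state, write $Q=\prod_{k=1}^K(v-\psi_k)^{m_k}$ with distinct complex numbers $\psi_k$, which we call the \emph{nodes}, and set $\widehat Q_k=Q/(v-\psi_k)^{m_k}$. Since $h$ vanishes on the multiples of $Q$, it is a unique linear combination of the derivatives of order less than $m_k$ at the nodes. If $\Phi$ is a primitive of $\varphi$, we therefore have
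\begin{equation}
\label{rep}
\fl P(\varphi)=B(\varphi)+\sum_{k=1}^K\sum_{j=0}^{m_k-2}c_{k,j}\frac{\varphi^{(j)}(\psi_k)}{j!},
\qquad B(\varphi)=\sum_{k=1}^K\varepsilon_k\Phi(\psi_k).
\end{equation}
The \emph{weights} $\varepsilon_k$ satisfy $\sum\varepsilon_k=h(1)=0$. Conjugate nodes carry conjugate coefficients, and real nodes carry real ones. When all the nodes are real, $B$ is the integral against a step function, that is, a water-bag.

The \emph{leading coefficient} of a node is $c_k=c_{k,m_k-2}$ if $m_k\geq2$, and $c_k=\varepsilon_k$ if $m_k=1$. A state is \emph{regular} if no leading coefficient vanishes. This is equivalent to the nondegeneracy of the bilinear form $h(\varphi\chi)$ on polynomials modulo $Q$, so it is an open condition. The next lemma is proved in \ref{appRegular}.

\begin{lemma}
\label{lemreg}
The regular states are dense in $\Omega$. Near a regular state, $K$, the $m_k$ and the $\varepsilon_k$ are constant, and the $\psi_k$ and $c_{k,j}$ are $C^1$ functions of the state.
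\end{lemma}

We now fix $K$, the multiplicities and the weights, and we fix which nodes are real and which are conjugate to each other. A \emph{configuration} is any set of values of the $\psi_k$ and $c_{k,j}$ with this reality pattern. It depends on $N$ real parameters. Equation~(\ref{rep}) assigns a sequence of moments to each configuration $\gamma$, and we denote the first $N$ of them by $\Pi(\gamma)$. Differentiation gives
\begin{equation}
\label{dP}
\fl \dd P(\varphi)=\sum_k\Bigg[\varepsilon_k\varphi(\psi_k)\,\dd\psi_k+\sum_{j=0}^{m_k-2}\frac{\varphi^{(j)}(\psi_k)\,\dd c_{k,j}+c_{k,j}\varphi^{(j+1)}(\psi_k)\,\dd\psi_k}{j!}\Bigg].
\end{equation}
In particular, with $\bar m_k=\max(1,m_k-1)$,
\begin{equation}
\label{dpsi}
\dd P\left(\frac{Q}{v-\psi_k}\right)=\bar m_k\,c_k\,\widehat Q_k(\psi_k)\,\dd\psi_k .
\end{equation}
A configuration is \emph{regular} if its nodes are distinct and its leading coefficients are nonzero. The map $\Pi$ is a local diffeomorphism at such a configuration. Indeed, a variation in the kernel of $\dd\Pi$ leaves the nodes fixed by Eq.~(\ref{dpsi}), and then leaves the $c_{k,j}$ fixed by Hermite interpolation. We say that a regular configuration $\gamma$ is \emph{attained} if $\Pi(\gamma)\in\Omega$ and $\gamma$ gives the nodes and coefficients of the closure at this state.

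The smoothness of the closure restricts the ways in which a configuration can degenerate. The polynomial $A=\partial Q/\partial P_{N-1}$ depends continuously on the state throughout $\Omega$. The coefficient of $\dd P_{N-1}$ on the left of Eq.~(\ref{dpsi}) is $1$, which gives $\partial\psi_k/\partial P_{N-1}$. At a regular state we thus obtain
\begin{equation}
\label{eqA}
A(v)=-\frac{m_k}{\bar m_kc_k}(v-\psi_k)^{m_k-1}+O\left((v-\psi_k)^{m_k}\right).
\end{equation}

\begin{lemma}
\label{lemcont}
Let $\gamma(t)$, $0\leq t\leq1$, be a continuous path of configurations with $\Pi(\gamma(t))\in\Omega$ for all $t$. Assume that $\gamma(0)$ is attained and that the nodes are distinct for $t<1$.

(a) No leading coefficient vanishes on $[0,1]$, and $\gamma(t)$ is attained whenever its nodes are distinct.

(b) If a simple node meets another node at $t=1$, then the other node is simple and has the same weight.
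\end{lemma}

\begin{pf}
Being attained is an open condition, by Lemma~\ref{lemreg} and the local invertibility of $\Pi$. Suppose that $\gamma(t)$ is attained for all $t<t_*$. By Eq.~(\ref{eqA}), the numbers $1/c_k$ are bounded on $[0,t_*)$, so $c_k(t_*)\neq0$. If the nodes are distinct at $t_*$, the continuity of $Q$ and of all the $P_s$ shows that $\gamma(t_*)$ is attained. This proves (a). Equation~(\ref{eqA}) also gives $A(\psi_k)=-1/\varepsilon_k$ at a simple node and $A(\psi_k)=0$ at a multiple node. Two nodes that meet must give the same value, which proves (b).
\end{pf}

\subsection{Obstructions from realizability}
\label{secobs}

We now move configurations within $\Pi^{-1}(\Omega)$ and apply Lemma~\ref{lemcont}. A simple real node can be moved in the direction that adds particles, and this preserves realizability. We show in \ref{appSimple} that such a motion always leads to a forbidden degeneration.

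\begin{lemma}
\label{lemsimple}
A regular state has no simple real node.
\end{lemma}

For the multiple nodes, we start from a regular state, keep the nodes fixed and vary the $c_{k,j}$. Let $V$ be the space of real polynomials in the complex span of the $Q/(v-\psi_l)$, $1\leq l\leq K$. By Hermite interpolation, $\Pi$ is an affine bijection from the space of the $c_{k,j}$ onto
\begin{equation}
\label{Lambda}
\Lambda_\psi=\{P\in\RR^N:\ P=B\mbox{ on }V\}.
\end{equation}
If $m_k\geq2$, then on $\Lambda_\psi$
\begin{equation}
\label{ck}
c_k=P(\varphi_k)-B(\varphi_k),\qquad \varphi_k=\frac{Q}{\widehat Q_k(\psi_k)\,(v-\psi_k)^2}.
\end{equation}
The set $\Lambda_\psi\cap\Omega$ is convex, so $c_k$ does not vanish on it by Lemma~\ref{lemcont}(a).

Let $\psi_k$ be real. We have just seen that no realizable state agrees with $B$ on $V+\RR\varphi_k$. Lemma~\ref{lemsep} then provides $\tau\in\RR$ and $\chi\in V$ such that
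\begin{equation}
\label{multiplier}
\varphi=\tau\varphi_k+\chi\geq0,\qquad \varphi\neq0,\qquad B(\varphi)\leq0 .
\end{equation}
At the initial state, $\tau c_k=P(\varphi)-B(\varphi)>0$, so $\tau\neq0$. Near $\psi_k$ we have $\varphi=\tau(v-\psi_k)^{m_k-2}+O((v-\psi_k)^{m_k-1})$. Since $\varphi\geq0$, the multiplicity $m_k$ is even and $\tau>0$.

Every real root of $Q$ at a regular state thus has even multiplicity, and so $Q\geq0$ on $\RR$. Regular states are dense and $Q$ is continuous, which proves our first main result.

\begin{theorem}
\label{thm1}
For a global Hamiltonian closure with $N\geq4$ moments, $Q(v)\geq0$ for all real $v$ and all states in $\Omega$. In particular, $N$ is even, every real characteristic velocity has even multiplicity, and the model is not strongly hyperbolic at any state.
\end{theorem}

\section{Hamiltonian fluid models with $N+1$ fields}
\label{models}

\subsection{Models with real characteristic velocities}

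From now on $N=2n$. Choose even positive integers $m_1,\dots,m_K$ with sum $N$, and real numbers $b_1,\dots,b_{K-1}$. Set $b_0=b_K=0$ and $\varepsilon_k=b_k-b_{k-1}$. For real nodes $\psi_1<\dots<\psi_K$,
\begin{equation}
\label{bag}
Q_\psi=\prod_{k=1}^K(v-\psi_k)^{m_k},\qquad B(\varphi)=-\sum_{j=1}^{K-1}b_j\int_{\psi_j}^{\psi_{j+1}}\varphi\,\dd v .
\end{equation}
Thus $b_j$ is the depth of the water-bag between two consecutive nodes.

\begin{theorem}
\label{thm2}
If all $b_j\geq0$, the formula
\begin{equation}
\label{main}
P_N=\max_{\psi_1<\dots<\psi_K}\Bigg\{P(v^N-Q_\psi)-\sum_{j=1}^{K-1}b_j\int_{\psi_j}^{\psi_{j+1}}Q_\psi\,\dd v\Bigg\}
\end{equation}
defines a convex real analytic function on $\Omega$, and it determines a global Hamiltonian closure. The maximizer is unique, and its entries are the characteristic velocities, with multiplicities $m_k$. Different lists $(m,b)$ give different closures.

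Every other global Hamiltonian closure has a non-real characteristic velocity at all states of an open dense subset of $\Omega$.
\end{theorem}

The right-hand side of Eq.~(\ref{main}) involves only $P_0,\dots,P_{N-1}$, since $Q_\psi$ is monic. When $b=0$, Eq.~(\ref{rep}) is the Chakalov-Popoviciu quadrature with multiple nodes, whose existence and uniqueness are classical \cite{GO75,Milovanovic01}. The choice $m=(2,\dots,2)$, $b=0$ gives Gaussian quadrature, that is, the multi-delta closure. The choice $m=(N)$ gives the Gauss-Tur\'an rule with one node, which is the one-dimensional form of Burby's ansatz \cite{Burby23}.

\medskip

\begin{pf}
For arbitrary real $b_j$, let $\mathcal D$ be the open set of configurations with ordered real nodes whose image under $\Pi$ lies in $\Omega$. The space $V$ contains no nonzero nonnegative polynomial, because a nonzero coefficient of $Q_\psi/(v-\psi_l)$ produces a zero of odd order at $\psi_l$. By Lemma~\ref{lemsep}, $\Lambda_\psi\cap\Omega$ is therefore nonempty for every $\psi$. Thus $\mathcal D$ projects onto the connected set of ordered nodes with convex fibers, and $\mathcal D$ is connected.

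\emph{Construction.} Assume that all $b_j\geq0$. Then $B$ is nonpositive on nonnegative polynomials, and Eq.~(\ref{ck}) gives $c_k>0$ on $\mathcal D$. Hence $\Pi:\mathcal D\to\Omega$ is a local diffeomorphism. We show in \ref{appProper} that it is proper, so it is a covering map. Since $\mathcal D$ is connected and $\Omega$ is convex, it is an analytic diffeomorphism. Equation~(\ref{rep}) now defines all the $P_s$ as analytic functions on $\Omega$. By Eqs.~(\ref{rep}) and (\ref{dP}) they satisfy the constraints~(\ref{constraints}) with $Q=Q_\psi$, so the closure is Hamiltonian. The lists $m$ and $b$ can be read from the representation~(\ref{rep}), which is unique.

\emph{Variational formula.} Regard $\xi\in\RR^N$ as a linear form on polynomials of degree less than $N$. Then $\dd P_N(\xi)=\xi(v^N-Q)$. By Eq.~(\ref{dpsi}), the second derivative of $P_N$ in the direction $\xi$ is
\[
\fl \sum_km_k\,\dd\psi_k(\xi)\;\xi\left(\frac{Q}{v-\psi_k}\right)=\sum_km_k(m_k-1)\,c_k\widehat Q_k(\psi_k)\,\dd\psi_k(\xi)^2\geq0 .
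\]
So $P_N$ is convex. Equation~(\ref{rep}) gives $P(Q)=B(Q)$. Therefore the tangent plane to $P_N$ at a state with nodes $\psi$ is the affine function in braces in Eq.~(\ref{main}). Every ordered $\psi$ occurs in this way, and a convex function is the maximum of its tangent planes. A maximizer gives the tangent plane at the state considered, so it satisfies $Q_\psi=Q$ and is unique.

\emph{Completeness.} Consider a global Hamiltonian closure that has a regular state with only real nodes. Its multiplicities are even by Theorem~\ref{thm1}, and its weights define real numbers $b_j$. Since $\mathcal D$ is connected, Lemma~\ref{lemcont}(a) shows that every configuration of $\mathcal D$ is attained. We may therefore use Eq.~(\ref{multiplier}) with $k=1$ for every ordered $\psi$.

In that equation $\chi=0$. Indeed, a term $Q_\psi/(v-\psi_l)$ with $l\neq1$ would give $\varphi$ a zero of odd order at $\psi_l$, and the remaining term $Q_\psi/(v-\psi_1)$ would give it odd degree. Hence $B(\varphi_1)\leq0$, that is,
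\[
\sum_{i=1}^{K-1}b_i\int_{\psi_i}^{\psi_{i+1}}\frac{Q_\psi}{(v-\psi_1)^2}\,\dd v\geq0\qquad\mbox{for all }\psi_1<\dots<\psi_K .
\]
Let $\psi_1,\dots,\psi_j$ tend to $0$ and $\psi_{j+1},\dots,\psi_K$ tend to $1$. Only the $j$th integral survives, and its limit is positive, so $b_j\geq0$. Then $\Pi(\mathcal D)=\Omega$, and the closure is the one constructed above. Any other closure has a non-real node at every regular state, and these states form an open dense set.
\end{pf}

\subsection{Normal variables and Casimir invariants}

The models of Theorem~\ref{thm2} have normal variables on all of $\Omega$. They are the variables used for degenerate water-bags in Refs.~\cite{Pavlov06,OC26}, which we write with the help of a Frobenius algebra (compare Ref.~\cite{BN85}). On the algebra $\bigoplus_k\RR[z]/(z^{m_k})$, define
\[
\theta(a)=\sum_k\left(\varepsilon_ka_k(0)+[z^{m_k-1}]a_k\right),
\]
where $[z^j]$ extracts a coefficient. The form $\theta(ab)$ is nondegenerate, and $\theta(1)=0$. Let $\nu$ be the element with components $\nu_k=\sum_{j<m_k}\nu_{k,j}z^j$, where
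\[
\nu_{k,0}=\psi_k,\qquad c_{k,j}=\frac{1}{j+1}[z^{m_k-1}](\nu_k-\psi_k)^{j+1}.
\]
These equations are triangular, starting with $c_k=\nu_{k,1}^{m_k-1}/(m_k-1)$. Since $c_k>0$, they have a unique analytic solution with $\nu_{k,1}>0$. By Taylor's formula, Eq.~(\ref{rep}) becomes
\[
P(\varphi)=\theta(\Phi(\nu)),\qquad P_s=\frac{\theta(\nu^{s+1})}{s+1}.
\]

Let $a(x,v)$ and $b(x,v)$ be polynomials in $v$, and choose $C$ with $\partial_vC=b\,\partial_va$. Then $b\,\partial_xa-\partial_xC$ is a primitive in $v$ of $[a,b]$. Because $\theta(C(x,\nu(x)))$ is periodic in $x$, it follows that
\[
\int P([a,b])\,\dd x=\int\theta\left(b(x,\nu)\,\frac{\dd}{\dd x}a(x,\nu)\right)\dd x .
\]
Define $F_\nu$ by $\delta F=\int[\theta(F_\nu\delta\nu)+F_E\delta E]\,\dd x$, so that $F_\nu=\sum F_s\nu^s$. Bracket~(\ref{bracket}) and the Hamiltonian become
\begin{eqnarray*}
\{F,G\}=\int\left[\theta(G_\nu\partial_xF_\nu)+4\pi\left(\theta(G_\nu)\widetilde{F_E}-\theta(F_\nu)\widetilde{G_E}\right)\right]\dd x,\\
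\mathcal H=\int\left[\frac{\theta(\nu^3)}{6}+\frac{E^2}{8\pi}\right]\dd x .
\end{eqnarray*}
The moments evolve according to $\partial_t\nu=-\partial_x(\nu^2/2)-\widetilde E$. Each model has the $N+1$ Casimir invariants $\int\nu_{k,j}\,\dd x$ and $\int E\,\dd x$.

\subsection{Closures without dimensional parameters}

A closure contains no dimensional parameter, in the sense of Ref.~\cite{Perin15}, when it does not depend on the unit in which $f$ is measured. This means that $P_N(\sigma P)=\sigma P_N(P)$ for all $\sigma>0$. Homogeneity with respect to the unit of velocity is already contained in $h(vQ)=0$. The next two corollaries make no assumption on the characteristic velocities.

\begin{corollary}
\label{cor1}
For even $N\geq4$ there are exactly $2^{N/2-1}$ global Hamiltonian closures without dimensional parameter, namely those of Eq.~(\ref{main}) with $b=0$. For odd $N\geq5$ there is none.
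\end{corollary}

\begin{pf}
The closures with $b=0$ are homogeneous, and there are $2^{n-1}$ ordered partitions of $2n$ into even parts. Conversely, if $P_N$ is homogeneous, then $Q$ is invariant under $P\mapsto\sigma P$, and all the $P_s$ and $\varepsilon_k$ are multiplied by $\sigma$. The weights are constant near a regular state, so they vanish, and $B=0$. Suppose that this state had a non-real node $w$. The polynomial $Q/[(v-w)(v-\bar w)]$ would be nonnegative by Theorem~\ref{thm1}. It would also belong to $V$, on which $P=0$, contradicting realizability. So all the nodes are real, and the completeness part of Theorem~\ref{thm2} applies.
\end{pf}

\subsection{Realizability of the flux}

One may ask that $P_0,\dots,P_N$, including the closed moment, be the moments of a nonnegative measure. This requires
\begin{equation}
\label{psd}
P(\varphi^2)\geq0\qquad\mbox{for all real }\varphi\mbox{ with }\deg\varphi\leq n .
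\end{equation}

\begin{corollary}
\label{cor2}
The multi-delta closure is the only global Hamiltonian closure that satisfies Eq.~(\ref{psd}) at every state.
\end{corollary}

\begin{pf}
The multi-delta closure satisfies Eq.~(\ref{psd}), since its masses $c_k$ are positive. For the converse we use the Cauchy-Schwarz inequality: under Eq.~(\ref{psd}), $P(\varphi^2)=0$ implies $P(\varphi\chi)=0$ whenever $\deg\chi\leq n$.

For a closure of Theorem~\ref{thm2}, write $Q=p^2$. Then $P(p^2)=B(Q)\leq0$, so Eq.~(\ref{psd}) forces $b=0$ and $P(p^2)=0$. If some $m_k\geq4$, the choice $\chi=p/(v-\psi_k)^2$ gives $P(Q/(v-\psi_k)^2)=0$, which contradicts $P\in\Omega$. Hence all $m_k=2$.

For any other closure, a regular state has a node $w$ in the upper half-plane. There is then a path of regular configurations whose image leaves $\Omega$. If $w$ is multiple, we vary its coefficient $c_{k,0}$ in $\mathbb C\setminus\{0\}$ until $P_0<0$. If $w$ is simple, with weight $\varepsilon$, we move it to infinity in the upper half-plane along a ray on which $\mathrm{Re}(\varepsilon w^{N-1})<0$, so that $P_{N-2}<0$ eventually.

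Let $P^*\in\partial\Omega$ be the first exit point. On a small ball $\mathcal B$ around $P^*$, the map $\Pi$ has an analytic inverse with regular values. By Lemma~\ref{lemcont}(a), these configurations are attained over the convex set $\mathcal B\cap\Omega$. Thus $P_N$ extends continuously to $\mathcal B\cap\partial\Omega$, and Eq.~(\ref{psd}) still holds there.

Choose $\varphi\neq0$ of degree less than $n$ with $P^*(\varphi^2)=0$. If $\deg\varphi\leq n-2$, the choice $\chi=v^2\varphi$ shows that $v\varphi$ has the same property. We may thus assume that $\deg\varphi=n-1$. A small change of $P_{N-1}$ alone keeps the state in $\mathcal B\cap\partial\Omega$ and keeps $P(\varphi^2)=0$. But it changes $P(v^n\varphi)$, which must remain zero. This is a contradiction.
\end{pf}

\subsection{Stability of the homogeneous equilibria}

Every constant state with $E=0$ is an equilibrium. For a perturbation proportional to $\exp[\mathrm{i}\kappa(x-\zeta t)]$ with $\kappa\zeta\neq0$, the linearized equations give $\delta E=4\pi\mathrm{i}\,\delta P_0/\kappa$ and
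\[
\delta P_{s+1}=\zeta\,\delta P_s-\frac{4\pi}{\kappa^2}h(v^s)\,\delta P_0,\qquad 0\leq s<N .
\]
The closure requires $\delta P(Q)=0$, which is the dispersion relation
\begin{equation}
\label{disp}
\kappa^2Q(\zeta)=4\pi Y(\zeta),\qquad Y(\zeta)=h\left(\frac{Q(\zeta)-Q(v)}{\zeta-v}\right).
\end{equation}
The polynomial $Y$ has degree $N-2$ and leading coefficient $P_0$. By Eq.~(\ref{rep}),
\begin{equation}
\label{YQ}
\frac{Y(\zeta)}{Q(\zeta)}=\sum_k\Bigg[\frac{\varepsilon_k}{\zeta-\psi_k}+\sum_{j=0}^{m_k-2}\frac{(j+1)c_{k,j}}{(\zeta-\psi_k)^{j+2}}\Bigg].
\end{equation}
We call the equilibrium \emph{unstable} if Eq.~(\ref{disp}) has a non-real root for some $\kappa>0$, and \emph{stable} otherwise. The unstable wave numbers form an open set, so an unstable equilibrium has a growing mode in every sufficiently long periodic domain.

\begin{corollary}
\label{cor3}
For the closures of Theorem~\ref{thm2}, every homogeneous equilibrium is unstable. For the other global Hamiltonian closures, the unstable equilibria are dense in $\Omega$. Hence a Hamiltonian closure with $N\geq4$ that has a nonempty open set of stable realizable equilibria has no global Hamiltonian extension.
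\end{corollary}

\begin{pf}
As $\kappa\to\infty$, the roots of Eq.~(\ref{disp}) tend to the nodes, so a non-real node gives an instability. Consider now a closure of Theorem~\ref{thm2}, and suppose that some equilibrium is stable. For large $\kappa$, the $m_k$ roots near $\psi_k$ satisfy $(\zeta-\psi_k)^{m_k}\sim4\pi(m_k-1)c_k/\kappa^2$. They can all be real only if $m_k=2$. Hence $K=n\geq2$, and for large $\kappa$ each interval $(\psi_{k-1},\psi_k)$ contains exactly two roots.

The roots are real for all $\kappa>0$, and they cannot cross a node because $Y(\psi_k)\neq0$. Letting $\kappa\to0$, we find that $Y$ has two zeros $y_k,y_k'$ in $(\psi_{k-1},\psi_k)$ for each $k=2,\dots,n$. These are all its zeros. The logarithmic derivative of $(\zeta-\psi_1)^2Y/Q$ at $\psi_1$ then gives, by Eq.~(\ref{YQ}),
\[
\frac{\varepsilon_1}{c_1}=\sum_{k=2}^n\left(\frac{2}{\psi_k-\psi_1}-\frac{1}{y_k-\psi_1}-\frac{1}{y_k'-\psi_1}\right)<0 .
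\]
This contradicts $\varepsilon_1=b_1\geq0$ and $c_1>0$.
\end{pf}

\subsection{Comparison with the models with 3+1 and 4+1 fields}

We use the variables of Ref.~\cite{Perin15}: $\rho=P_0$, $u=P_1/P_0$ and $S_s=P((v-u)^s)/\rho^{s+1}$. For $N=3$ and $N=4$, the set $\Omega$ is defined by $\rho>0$ and $S_2>0$. For $N=3$, every function $S_3(S_2)$ gives a Hamiltonian closure \cite{Perin14}, and $S_3=0$ is strictly hyperbolic on $\Omega$. The hypothesis $N\geq4$ in Theorem~\ref{thm1} is therefore sharp.

For $N=4$, Theorem~\ref{thm2} gives two cases. In the first, $m=(4)$. Writing the node as $\psi=u-\rho W$, the conditions $P((v-\psi)^3)=P((v-\psi)^4)=0$ read
\[
S_3=-W(3S_2+W^2),\qquad S_4=3W^2(2S_2+W^2).
\]
Thus $S_4/S_2^2=\frac23\xi^2+O(\xi^4)$ with $\xi=S_3/S_2^{3/2}$. This is the first of the two closures of Ref.~\cite{Perin15}, described there as a model without normal variables. It does have normal variables, and its Casimir invariants include the integrals of
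\[
\fl \rho,\qquad E,\qquad u-\rho W,\qquad \rho(S_2+W^2)^{1/3},\qquad \rho W(S_2+W^2)^{-1/3}.
\]
This corrects the count of two global invariants given in that reference.

In the second case, $m=(2,2)$, with one depth $b\geq0$. Write the nodes as $u-\rho W\pm\rho D$ and set $p=(v-\psi_1)(v-\psi_2)$. The conditions $P=B$ on $p$, $vp$ and $p^2$ give
\begin{eqnarray}
S_2=D^2+\frac43bD^3-W^2,\qquad S_3=-2W\left(S_2+\frac23bD^3\right),\nonumber\\
S_4=D^4+\frac85bD^5+W^2(2D^2+8bD^3)-3W^4 .\label{family}
\end{eqnarray}
For $b=0$ we recover the bi-delta closure $S_4=S_2^2+S_3^2/S_2$, the second closure of Ref.~\cite{Perin15}. Each $b>0$ gives a further global closure, and there are no others with real characteristic velocities.

The last alternative in Theorem~\ref{thm2} does occur. In Eq.~(\ref{family}), put $D=\mathrm{i}G$ and $b=\mathrm{i}\beta$, with $G>0$ and a constant $\beta>0$. All the moments remain real, and
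\[
G^2\left(\frac43\beta G-1\right)=S_2+W^2,\qquad W=-\frac{S_3}{2S_2+4\beta G^3/3}.
\]
For $S_2>0$, a solution must have $G>3/(4\beta)$. On this range the left-hand side of the first equation increases from $0$ to $\infty$ with positive derivative, while the right-hand side is positive and nonincreasing. So there is a unique solution, analytic in $(S_2,S_3)$. Equations~(\ref{rep}) and (\ref{dP}) again imply the constraints~(\ref{constraints}). This gives a global Hamiltonian closure with characteristic velocities $u-\rho W\pm\mathrm{i}\rho G$. Its linearization has growth rates proportional to the wave number, so it is ill posed.

\section{Summary}

We have studied the Hamiltonian closures with $N\geq4$ moments that can be evaluated on every distribution function. They exist only for even $N$, and they are nowhere strongly hyperbolic. Those with real characteristic velocities are exactly the closures~(\ref{main}), and each of them has $N+1$ explicit Casimir invariants. Dimensional analysis leaves $2^{N/2-1}$ global closures, and realizability of the flux leaves only the multi-delta closure. Beyond three moments, a Hamiltonian closure that is strongly hyperbolic at one realizable state, or linearly stable on an open set of such states, can only be defined on part of the realizable domain. The enumeration of the ill-posed global closures remains open.

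\appendix

\section{Jacobi identity for the truncated bracket}
\label{appJacobi}

We prove Proposition~\ref{prop}. It suffices to test the Jacobi identity on functionals that are linear in the fields, because the terms with second functional derivatives cancel \cite{Morrison82}. For such functionals, $a_F$ is a fixed polynomial in $v$ of degree less than $N$, and Bracket~(\ref{bracket}) does not depend on $E$. We therefore consider three such polynomials $a,b,c$, with coefficients periodic in $x$.

For $s\leq2N-3$, let
\[
Q_s=v^s-\sum_{j<N}\frac{\partial P_s}{\partial P_j}v^j ,
\]
so that $Q_s=0$ for $s<N$ and $Q_N=Q$. Write $[a,b]=\sum e_s(x)v^s$ and $R_{ab}=\sum e_sQ_s$. The polynomial associated by Eq.~(\ref{bracket}) with the functional $\int P([a,b])\,\dd x$ is $[a,b]-R_{ab}$. Assign arbitrary values to the moments beyond $P_{2N-3}$; they cancel from the sums below. Since $[\cdot,\cdot]$ satisfies the Jacobi identity, the cyclic sum of double brackets is
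\[
\fl J=-\sum_{\rm cyc}\int P([R_{ab},c])\,\dd x=\sum_{\rm cyc}\int\left[h(R_{ab}\,\partial_xc)+P_x(R_{ab}\,\partial_vc)\right]\dd x .
\]
We have integrated by parts in $x$, and $P_x(\varphi)=\sum\varphi_s\partial_xP_s$. If Eq.~(\ref{constraints}) holds, every $Q_s$ is a multiple of $Q$, and $J=0$.

Conversely, assume that $J=0$. For $a=\alpha(x)v^i$, $b=\beta(x)v^j$ and $c=\gamma(x)v^k$,
\begin{equation}
\label{J}
\fl J=\sum_{\rm cyc}\int(j\alpha'\beta-i\alpha\beta')\left[\gamma'h(v^kQ_{i+j-1})+k\gamma P_x(v^{k-1}Q_{i+j-1})\right]\dd x .
\end{equation}
Take $i=N-1$, $j=2$ and $k\leq N-2$, with $\beta=1$, $\gamma=\cos\kappa x$ and $\alpha=w(x)\cos\kappa x$. Here $\kappa$ is a multiple of the fundamental wave number. Since $Q_{k+1}=0$, we find $J=\kappa^2\int w\,h(v^kQ)\,\dd x+o(\kappa^2)$ as $\kappa\to\infty$. The function $w$ and the fields are arbitrary, so
\begin{equation}
\label{first}
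h(v^kQ)=0,\qquad 0\leq k\leq N-2 .
\end{equation}
Next take $i=N-1$, $j=k=2$ and $\alpha=1$. Because $N\geq4$, we have $Q_3=0$ and $h(v^2Q)=0$, and Eq.~(\ref{J}) reduces to
\[
J=2(N-1)\int(\beta\gamma'-\beta'\gamma)\,P_x(vQ)\,\dd x .
\]
The choice $\beta=w\cos\kappa x$, $\gamma=w\sin\kappa x$ gives $\beta\gamma'-\beta'\gamma=\kappa w^2$. Hence
\begin{equation}
\label{second}
\dd P(vQ)=0 .
\end{equation}

It remains to extend these relations to all orders, which we do by a recursion of Lenard type. Let $g_j=\partial P_N/\partial P_j$, let $M$ be the Hessian of $P_N$, and define the one-forms $\omega_s=\dd P_0\circ L^s$. They satisfy
\begin{equation}
\label{rec}
\omega_{s+N}=\sum_{j<N}g_j\,\omega_{s+j} .
\end{equation}
We have $\omega_s=\dd P_s$ for $s\leq N$, and also for $s=N+1$ by Eq.~(\ref{second}). If $\omega_s,\dots,\omega_{s+N-1}$ are closed, then
\[
\dd\omega_{s+N}(\xi,\eta)=M(\xi,L^s\eta)-M(\eta,L^s\xi).
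\]
The case $s=1$ shows that $L$ is symmetric with respect to $M$. Then so is every power of $L$, and by induction all the $\omega_s$ are closed.

Let $X=\sum_{j<N}(j+1)P_j\,\partial/\partial P_j$. Equation~(\ref{first}) with $k=1$ reads $XP_N=(N+1)P_N$, which gives $Xg_j=(N-j)g_j$. By Eq.~(\ref{rec}), the Lie derivative of $\omega_s$ along $X$ is $(s+1)\omega_s$. Cartan's formula shows that $\widehat P_s=\omega_s(X)/(s+1)$ satisfies $\dd\widehat P_s=\omega_s$. These functions are of class $C^2$, and $\widehat P_s=P_s$ for $s<N$.

For the sequence $(\widehat P_s)$, Eq.~(\ref{rec}) states that $\dd P(v^sQ)=0$ for all $s\geq0$. Evaluated on $X$, it states that $h(v^kQ)=0$ for all $k\geq1$. The latter relations determine the moments recursively, so $\widehat P_s=P_s$ for $s\leq2N-3$ by Eq.~(\ref{first}). That equation also supplies the case $k=0$, which completes the proof.

\section{Regular states}
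\label{appRegular}

We prove Lemma~\ref{lemreg}. Suppose first that the multiplicities are constant on an open set. Then $\psi_k$ is a simple root of $Q^{(m_k-1)}$, so it is a $C^1$ function, and so are the coefficients in Eq.~(\ref{rep}). Equation~(\ref{dP}) holds with the additional term $\sum\Phi(\psi_k)\,\dd\varepsilon_k$.

By Hermite interpolation, we can choose $\Phi$ with arbitrary values at the nodes and with $\Phi'$ divisible by $Q$. Then $\dd P(\Phi')=0$ gives $\dd\varepsilon_k=0$. So Eq.~(\ref{dpsi}) holds. Its left-hand side is nonzero, since the coefficient of $\dd P_{N-1}$ is $1$. Hence $c_k\neq0$, and every state of the open set is regular.

The number of distinct roots of $Q$ is bounded and lower semicontinuous. It is therefore locally constant on a dense open set, and so are the multiplicities. This proves that the regular states are dense.

It remains to show that the multiplicities are constant along any segment of regular states. Let a dot denote the derivative along such a segment, parametrized by $t$. The form $\dot P$ vanishes on the multiples of $Q$. By nondegeneracy, $\dot P(\varphi)=h(w\varphi)$ for a unique polynomial $w$ of degree less than $N$, which is continuous in $t$. Differentiating $h(Q\varphi)=0$ gives
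\[
0=\dot P(Q'\varphi+Q\varphi')+h(\dot Q\varphi)=h\left((\dot Q+wQ')\varphi\right)
\]
for all $\varphi$. By nondegeneracy again, $\dot Q+wQ'=gQ$ for a polynomial $g$ that is continuous in $t$.

Let $Z_t$ be the local flow of $\dot z=w(t,z)$ in the complex plane, starting at time $t_0$. Then $Q(t,Z_t(z))$ is $Q(t_0,z)$ times a nonvanishing holomorphic function of $z$. For $t$ near $t_0$, the map $Z_t$ is biholomorphic near the roots. It therefore carries each root to a root of the same multiplicity, as required.

\section{Absence of simple real nodes}
\label{appSimple}

We prove Lemma~\ref{lemsimple} by contradiction. The reflection $v\mapsto-v$ preserves $\Omega$ and the constraints~(\ref{constraints}), and it reverses the signs of the nodes and of the weights. We may thus assume that a regular state has a simple real node with positive weight. Let $\lambda$ be the largest such node, and let $\varepsilon>0$ be its weight.

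Moving this node from $\lambda$ to $\lambda'>\lambda$ adds $\varepsilon\int_\lambda^{\lambda'}\varphi\,\dd v$ to $P(\varphi)$, so the state remains in $\Omega$. A real node to its right would be multiple, or simple with negative weight. By Lemma~\ref{lemcont}(b) there is no such node, and $\lambda'$ can be taken arbitrarily large.

As $\lambda'\to\infty$, the smallest eigenvalue of the Hankel matrix of the indicator function of $[\lambda,\lambda']$ tends to infinity. Consequently, if the remaining parameters range over a given compact set, all the corresponding states lie in $\Omega$ once $\lambda'$ is large enough. After moving $\lambda$ far to the right, we may therefore apply Lemma~\ref{lemcont} to any prescribed path of the remaining parameters along which the nodes stay distinct before the endpoint.

It follows that there is no multiple node, since its leading coefficient could be moved to zero, together with the conjugate coefficient if the node is not real. It also follows that the $N-1$ remaining nodes have equal weights. Indeed, two adjacent real nodes can be brought together. A node in the upper half-plane can be brought, with no earlier collision, to its own conjugate or to any other remaining node in the closed upper half-plane. Since the weights sum to zero, the common weight is $-\varepsilon/(N-1)$.

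Now move the conjugate pairs to positions $x_i\pm\mathrm{i}\delta$, with abscissae $x_i$ distinct from each other and from the real nodes. Let $x_{\min}$ and $x_{\max}$ be the extreme real parts of the $N-1$ remaining nodes. Since $N-1\geq3$, we have $x_{\min}<x_{\max}$. Choose a position $\lambda_0>x_{\max}$ of the distinguished node that is large enough for this motion and for all $0\leq\delta\leq1$.

For $\delta=0$ and any position $\lambda\in[x_{\max},\lambda_0]$ of the distinguished node,
\[
P(\varphi)=\frac{\varepsilon}{N-1}\sum_k\int_{\mathrm{Re}\,\psi_k}^{\lambda}\varphi\,\dd v ,
\]
where the sum is over the remaining nodes. This is the integral against a nonzero nonnegative step function, so it lies in $\Omega$. By compactness, the state stays in $\Omega$ for all these $\lambda$ whenever all the imaginary parts have modulus at most some $\delta_0\in(0,1]$.

Decrease $\delta$ to $\delta_0$, and then decrease $\lambda$ to $x_{\max}$. If $x_{\max}$ is the abscissa of a conjugate pair, let the imaginary parts of this pair tend to zero at the same time. The path stays in $\Omega$, and its nodes are distinct before the endpoint. At the endpoint, the node of weight $\varepsilon$ meets a node of weight $-\varepsilon/(N-1)$. This contradicts Lemma~\ref{lemcont}(b).

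\section{Properness of the moment map}
\label{appProper}

Assume that the $m_k$ are even and that all $b_j\geq0$. We show that $\Pi:\mathcal D\to\Omega$ is proper. Degree arguments of this kind are classical for quadratures with multiple nodes \cite{Barrow78,BBD86}. Consider a sequence in $\mathcal D$ whose images converge to $P^*\in\Omega$. After passing to a subsequence, each node has a limit $\psi_k^*\in[-\infty,+\infty]$.

\emph{The nodes are bounded.} Suppose that $\psi_k^*=+\infty$ exactly for $k>j$, where $0\leq j<K$. The polynomial
\[
\chi=Q_\psi\sum_{k>j}\frac{m_k}{\psi_k-v}=-Q_\psi'+Q_\psi\sum_{k\leq j}\frac{m_k}{v-\psi_k}
\]
belongs to $V$. Its integral over $[\psi_i,\psi_{i+1}]$ is nonnegative. For $i\leq j$ this follows from the first expression. For $i>j$ it follows from the second, because $Q_\psi$ vanishes at both ends of the interval. Hence $P(\chi)=B(\chi)\leq0$.

Multiply $\chi$ by the positive number $\psi_{j+1}\prod\psi_k^{-m_k}$, where the product is over the nodes with an infinite limit. Along a subsequence, $\psi_{j+1}\sum_{k>j}m_k/(\psi_k-v)$ tends, locally uniformly in $v$, to a constant in $[m_{j+1},N]$. The normalized polynomial thus tends to a positive multiple of
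\[
Q^*=\prod_{\psi_k^*\ \mathrm{finite}}(v-\psi_k^*)^{m_k}.
\]
We obtain $P^*(Q^*)\leq0$. But $Q^*$ is nonzero, nonnegative and of degree less than $N$, which contradicts $P^*\in\Omega$. By reflection, no node tends to $-\infty$ either.

\emph{The limiting nodes are distinct.} Suppose that $\psi_j^*=\psi_{j+1}^*$. The polynomials $Q_\psi/[(v-\psi_j)(v-\psi_{j+1})]$ belong to $V$, so $P$ and $B$ agree on them. They converge to a nonzero nonnegative polynomial of degree $N-2$. On this limit, $P^*$ is positive and the limit of $B$ is nonpositive, a contradiction.

Finally, for distinct nodes the $c_{k,j}$ are continuous functions of the nodes and of $P$, by Hermite interpolation. The subsequence therefore converges in $\mathcal D$.

\section*{References}

\begin{thebibliography}{99}

\bibitem{Morrison82} Morrison P J 1982 Poisson brackets for fluids and plasmas {\it AIP Conf. Proc.} {\bf 88} 13

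\bibitem{KM78} Kupershmidt B A and Manin Yu I 1978 Equations of long waves with a free surface II {\it Funct. Anal. Appl.} {\bf 12} 20

\bibitem{Gibbons81} Gibbons J 1981 Collisionless Boltzmann equations and integrable moment equations {\it Physica} D {\bf 3} 503

\bibitem{Perin14} Perin M, Chandre C, Morrison P J and Tassi E 2014 Higher order Hamiltonian fluid reduction of Vlasov equation, arXiv:1403.2614

\bibitem{Perin15} Perin M, Chandre C, Morrison P J and Tassi E 2015 Hamiltonian closures for fluid models with four moments by dimensional analysis, arXiv:1502.04639

\bibitem{Perin15b} Perin M, Chandre C, Morrison P J and Tassi E 2015 Hamiltonian fluid closures of the Vlasov-Amp\`ere equations: from water-bags to $N$ moment models, arXiv:1507.02590

\bibitem{CS22} Chandre C and Shadwick B A 2022 Four-field Hamiltonian fluid closures of the one-dimensional Vlasov-Poisson equation, arXiv:2206.06850

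\bibitem{Burby23} Burby J W 2023 Variable-moment fluid closures with Hamiltonian structure, arXiv:2308.02733

\bibitem{OC26} Oufar R and Chandre C 2026 Hamiltonian hydrodynamic reductions of one-dimensional Vlasov equations, arXiv:2601.13746

\bibitem{Pavlov06} Pavlov M V 2006 Explicit solutions of the WDVV equation determined by the ``flat'' hydrodynamic reductions of the Egorov hydrodynamic chains, arXiv:nlin/0606008

\bibitem{FS08} Ferguson J T and Strachan I A B 2008 Logarithmic deformations of the rational superpotential/Landau-Ginzburg construction of solutions of the WDVV equations {\it Commun. Math. Phys.} {\bf 280} 285

\bibitem{CKM12} Chalons C, Kah D and Massot M 2010 Beyond pressureless gas dynamics: quadrature-based velocity moment models, arXiv:1011.2974

\bibitem{HLY20} Huang Q, Li S and Yong W-A 2018 Stability analysis of quadrature-based moment methods for kinetic equations, arXiv:1812.08320

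\bibitem{FL22} Fox R O and Laurent F 2021 Hyperbolic quadrature method of moments for the one-dimensional kinetic equation, arXiv:2103.10138

\bibitem{ZCHY24} Zhang R, Chen Y, Huang Q and Yong W-A 2024 Dissipativeness of the hyperbolic quadrature method of moments for kinetic equations, arXiv:2406.13931

\bibitem{KS66} Karlin S and Studden W J 1966 {\it Tchebycheff Systems: With Applications in Analysis and Statistics} (New York: Interscience)

\bibitem{GO75} Ghizzetti A and Ossicini A 1975 Sull'esistenza e unicit\`a delle formule di quadratura gaussiane {\it Rend. Mat.} (6) {\bf 8} 1

\bibitem{Milovanovic01} Milovanovi\'c G V 2001 Quadratures with multiple nodes, power orthogonality, and moment-preserving spline approximation {\it J. Comput. Appl. Math.} {\bf 127} 267

\bibitem{BN85} Balinskii A A and Novikov S P 1985 Poisson brackets of hydrodynamic type, Frobenius algebras and Lie algebras {\it Sov. Math. Dokl.} {\bf 32} 228

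\bibitem{Barrow78} Barrow D L 1978 On multiple node Gaussian quadrature formulae {\it Math. Comp.} {\bf 32} 431

\bibitem{BBD86} Bojanov B D, Braess D and Dyn N 1986 Generalized Gaussian quadrature formulas {\it J. Approx. Theory} {\bf 48} 335

\end{thebibliography}

\end{document}
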